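# Almost all neighborly cubical spheres are non-polytopal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joswig and Schröder constructed a non-polytopal neighborly cubical 5-sphere with 2048 vertices. We prove that a non-polytopal neighborly cubical $d$-sphere with $2^n$ vertices exists if and only if $d\ge3$ and $n\ge d+3$. The smallest examples are 3-spheres with 64 vertices. For each fixed $d\ge3$, the number of neighborly cubical $d$-spheres is doubly exponential in $n$, and almost none of them are polytopal. For even $d\ge6$, the number of polytopal ones is $2^{\Theta(n^3)}$.

## 1. Introduction

Let $I=[0,1]$, and let $C_n=I^n$, regarded as a cell complex. A *cubical $d$-sphere* is a regular cell complex homeomorphic to $S^d$ whose cells are combinatorial cubes, any two meeting in a common, possibly empty, face. It is *neighborly* if its $r$-skeleton is isomorphic to that of some $C_n$, where throughout
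$$r=\lfloor (d-1)/2\rfloor .$$
It is *polytopal* if it is isomorphic to the boundary complex of a convex $(d+1)$-polytope.

Let $s(d,n)$ be the number of isomorphism types of neighborly cubical $d$-spheres with $2^n$ vertices. Let $p(d,n)$ be the number of polytopal ones. Logarithms are to base 2. In asymptotic statements $d$ is fixed and $n\to\infty$.

### Previous results

Babson, Billera and Chan [BBC] constructed neighborly cubical spheres for all $n>d$, and Joswig and Ziegler [JZ] constructed polytopal ones.

Joswig and Schröder [JS] described the spheres of [BBC] explicitly in terms of sequences of simplicial balls, and showed that they include those of [JZ]. From this description they obtained a non-polytopal example with $(d,n)=(5,11)$ [JS, Theorem 3.8]. Their obstruction is a non-polytopal edge link. An edge link is a simplicial $(d-2)$-sphere with at most $n-1$ vertices. So this obstruction cannot occur for $d\le4$, by Steinitz's theorem, or for $n\le d+3$, by Mani's theorem [Man].

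Sanyal and Ziegler [SZ] constructed a neighborly cubical $(d+1)$-polytope from every neighborly $(d-1)$-polytope with $n-1$ ordered vertices in general position. The result depends only on the order type of these vertices, so by [GP] this gives at most $2^{O(n\log n)}$ types. The construction of [BBC, JS] gives at most $2^{n^{O(1)}}$ spheres, since it has at most that many inputs. I know of no stronger earlier results on these questions.

### New results

**Theorem 1.** A non-polytopal neighborly cubical $d$-sphere with $2^n$ vertices exists if and only if $d\ge3$ and $n\ge d+3$. The examples can be chosen piecewise linear (PL).

In dimension 5 this lowers the 2048 vertices of [JS] to the optimal 256.

**Theorem 2.** Fix $d\ge3$.

(a) We have $2^{n-d-2}-\log(2^n n!)\le\log s(d,n)\le O(2^n n^r\log n)$. For $d=3,4$ we also have $\log s(d,n)=\Omega(2^n n)$.

(b) We have $\log p(d,n)=O(n^3)$ for $d\ge5$, and $\log p(d,n)=O(2^n\log n)$ for $d=3,4$.

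Consequently $p(d,n)/s(d,n)\le 2^{-\Omega(2^n)}$ for every $d\ge3$.

This is a cubical analogue of the results of Kalai [K] and Novik and Zheng [NZ] on simplicial spheres. For $d=3,4$ it determines $\log s(d,n)$ up to a factor $O(\log n)$.

**Theorem 3.** For even $d\ge4$ we have $\log p(d,n)\ge(1/54-o(1))\,n^3$. Hence $p(d,n)=2^{\Theta(n^3)}$ for every even $d\ge6$.

The main construction finds many disjoint balls in a neighborly sphere, each of whose boundaries has an extra reflection symmetry. Regluing a ball by this reflection preserves neighborliness. It also reverses the orientation of one facet, and this can be incompatible with convexity.

## 2. Preliminaries

Every subgraph of the graph of $C_n$ isomorphic to the graph of $C_k$ is the graph of a $k$-face. So for $d\ge3$, every neighborly cubical $d$-sphere with $2^n$ vertices is isomorphic to a subcomplex of $C_n$ containing the whole $r$-skeleton; see [Sh, Lemma 2.2 and Proposition 2.3]. We always regard it as such a subcomplex.

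An isomorphism between two such subcomplexes is an automorphism of the graph of $C_n$. Thus **each isomorphism type is represented by at most $2^n n!$ subcomplexes.**

All balls and spheres that we construct are PL. We use three standard facts [RS].

- **(P1)** The closure of the complement of a PL $j$-ball in a PL $j$-sphere is a PL $j$-ball with the same boundary.
- **(P2)** A PL homeomorphism between the boundaries of two PL balls extends to the balls.
- **(P3)** If two PL $j$-balls meet in a PL $(j-1)$-ball lying in both boundaries, their union is a PL ball.

Orient each face of $C_n$ by the increasing order of its free coordinates. A $d$-sphere $K\subset C_n$ then has a fundamental cycle $[K]$, unique up to sign, in which each facet has coefficient $\pm1$. Likewise a ball $B$ has a fundamental chain $[B]$.

Suppose $K$ is realized as the boundary of a polytope $P\subset\mathbb R^{d+1}$. We write $\varphi(v)$ for the position of the vertex $v\in\{0,1\}^n$. We write $u_i(v)$ for the vector from $\varphi(v)$ to the position of the neighbor of $v$ in direction $i$.

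## 3. An orientation obstruction

**Lemma 4.** Let $d\ge3$, and let $K\subset C_n$ be a polytopal neighborly cubical $d$-sphere. Let $F$ be a $d$-face of $C_{n-1}$ such that $F\times0$ and $F\times1$ belong to $K$. Let $\Gamma$ be the graph of those edges $e$ of $F$ for which $e\times I\in K$. Suppose that either

(a) $\Gamma$ has a vertex of degree $d$, or

(b) $d=3$ and $\Gamma$ contains a path of three edges with three distinct directions.

Then $F\times0$ and $F\times1$ have opposite coefficients in $[K]$.

*Proof.* Let $P$ realize $K$, and let $i_1<\dots<i_d$ be the directions of $F$. For a vertex $w$ of $F$, put $v_t=(w,t)$ and
$$\delta_t=\det\big(u_{i_1}(v_t),\dots,u_{i_d}(v_t),u_n(v_t)\big),\qquad t=0,1.$$
The first $d$ vectors are the edge vectors of the facet $F\times t$ at $v_t$. They give its chosen orientation up to the factor $(-1)^{w_{i_1}+\dots+w_{i_d}}$, which does not depend on $t$. The last vector points strictly to the inner side of that facet. It therefore suffices to find $w$ with $\delta_0\delta_1<0$.

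We have $u_n(v_1)=-u_n(v_0)$. If the edge at $w$ in direction $i$ lies in $\Gamma$, its product with $I$ is realized as a convex quadrilateral. Hence
$$u_i(v_1)\in\mathbb R_{>0}\,u_i(v_0)+\mathbb R\,u_n(v_0).\tag{1}$$
In case (a), take $w$ of degree $d$. Then (1) holds for all directions of $F$, so $\delta_0\delta_1<0$.

In case (b), let the path be $x,w,y,z$, with directions $a,b,c$ in this order. Then (1) holds for $i=a,b$. Put
$$H=\varphi(v_0)+\operatorname{span}\{u_b(v_0),u_c(v_0),u_n(v_0)\}.$$
A 2-face of $P$ with three vertices in $H$ lies in $H$. Apply this successively to four squares of $K$:

1. the square at $v_0$ with directions $b,c$;
2. the square $wy\times I$;
3. the square $yz\times I$;
4. the square at $v_1$ with directions $b,c$, which contains $(w,1),(y,1),(z,1)$.

We obtain
$$u_c(v_1)=\alpha\,u_c(v_0)+\beta\,u_b(v_0)+\beta'\,u_n(v_0)$$
for some reals $\alpha,\beta,\beta'$.

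Choose an affine function that is nonnegative on $P$ and vanishes on $P$ exactly on the face $wy\times I$. Its linear part vanishes on $u_b(v_0)$ and $u_n(v_0)$, and is positive on $u_c(v_0)$ and $u_c(v_1)$. Thus $\alpha>0$.

Modulo $u_n(v_0)$, the triples $(u_a,u_b,u_c)$ at $v_0$ and $v_1$ therefore differ by a triangular matrix with positive diagonal. Again $\delta_0\delta_1<0$. ∎

## 4. Twisted spheres

Fix $d\ge3$.

### 4.1. A family of balls

The following recursion is in the spirit of the mirroring in [BBC] and of Shemer's sewing [She]. We define subcomplexes $B^j_m\subset C_m$ for $0\le j\le m$. Let $B^0_m$ be the origin. For $1\le j\le m+1$, put
$$B^j_{m+1}=(B^j_m\times\partial I)\cup\big(\,\overline{\partial B^j_m\setminus B^{j-1}_m}\times I\big)\quad\text{if } j\le m\text{ and } j\equiv d \pmod 2,\tag{R1}$$
$$B^j_{m+1}=B^{j-1}_m\times I\quad\text{otherwise.}\tag{R2}$$
In particular $B^m_m=C_m$.

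**Lemma 5.**

(i) $B^j_m$ is a $j$-ball, and $B^{j-1}_m\subset\partial B^j_m$ for $1\le j\le m$.

(ii) $\partial B^j_{m+1}=\partial(B^{j-1}_m\times I)$ for $1\le j\le m+1$.

(iii) If $j\ge1$ and $j\equiv d\pmod2$, then $B^j_m$ contains all faces of $C_m$ of dimension at most $(j-1)/2$.

*Proof.* Assume (i) for $m$; it is trivial for $m=0$. For $1\le j\le m$, the product $B^{j-1}_m\times I$ is a $j$-ball in the $j$-sphere $\partial(B^j_m\times I)$. The right side of (R1) is the closure of its complement. By (P1), all $B^j_{m+1}$ are balls and (ii) holds. Moreover, for $0\le j\le m$,
$$B^j_{m+1}\subset\partial(B^j_m\times I)=\partial B^{j+1}_{m+1}.$$
This proves (i) for $m+1$.

We prove (iii) by induction on $m$. It is clear for $m=j$. For $m\ge j$, consider a face of $C_{m+1}$ of dimension at most $(j-1)/2$. If it has the form $A\times0$ or $A\times1$, it lies in $B^j_m\times\partial I$. Otherwise it is $A\times I$ with $\dim A\le(j-3)/2$. Then $j\ge3$ and
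$$A\subset B^{j-2}_m\subset\partial B^{j-1}_m\subset\overline{\partial B^j_m\setminus B^{j-1}_m}.$$
So $A\times I\subset B^j_{m+1}$ by (R1). ∎

### 4.2. The twist

Put $G=B^d_{d+2}$, and let $\tau$ exchange the last two coordinates of $C_{d+2}$. By Lemma 5(ii) and (R2),
$$\partial G=\partial(B^{d-2}_d\times I\times I).$$
The map $\tau$ preserves the ball $B^{d-2}_d\times I\times I$ and reverses its orientation. Hence
$$\partial(\tau G)=\partial G\qquad\text{and}\qquad\partial(-\tau_*[G])=\partial[G].\tag{2}$$
By (R1), $G$ contains the facet $F_*=C_d\times\{(0,0)\}$, which $\tau$ fixes pointwise.

Let $n\ge d+3$ and $h=n-d-2$, and put
$$K=\partial(B^d_{n-1}\times I).$$
This $d$-sphere contains $B^d_n$, so it is neighborly by Lemma 5(iii).

Lemma 5 gives $\partial B^d_{m+1}\subset B^{d-1}_m\times I\subset\partial B^d_m\times I$. By induction, $\partial B^d_m\subset\partial G\times C_{m-d-2}$ for all $m\ge d+2$. Applying (R1) repeatedly, we obtain
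$$K=T\cup\bigcup_{\sigma\in\{0,1\}^h}G\times\sigma,\qquad\text{where } T=K\cap(\partial G\times C_h).$$
For any function $f:\{0,1\}^h\to\{0,1\}$, define
$$K_f=T\cup\bigcup_{\sigma\in\{0,1\}^h}\tau^{f(\sigma)}G\times\sigma .$$

**Proposition 6.** The $2^{2^h}$ complexes $K_f$ are distinct neighborly cubical PL $d$-spheres. If $f(\rho,0)\ne f(\rho,1)$ for some $\rho\in\{0,1\}^{h-1}$, then $K_f$ is not polytopal.

*Proof.* The balls $\tau^{f(\sigma)}G\times\sigma$ are pairwise disjoint. By (2), each meets $T$ exactly in its boundary $\partial G\times\sigma$. By (P2), $K_f$ is PL homeomorphic to $K$.

Both $G$ and $\tau G$ contain the $r$-skeleton of $C_{d+2}$. A face of $K$ not contained in any $C_{d+2}\times\sigma$ lies in $T$. Hence $K_f$ is neighborly.

The part of $[K]$ supported on $G\times\sigma$ is $\pm[G]\times\sigma$. By (2), we obtain $[K_f]$ by replacing $[G]$ with $-\tau_*[G]$ wherever $f(\sigma)=1$. This multiplies the coefficient of $F_*\times\sigma$ by $(-1)^{f(\sigma)}$.

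If $\tau G=G$, then (2) would force $-\tau_*[G]=[G]$, which fails at $F_*$. So $\tau G\ne G$, and the complexes $K_f$ are distinct.

Now suppose $f(\rho,0)\ne f(\rho,1)$, and put $F=F_*\times\rho$. The facets $F\times0$ and $F\times1$ have opposite coefficients in $[K]=\pm\partial([B^d_{n-1}]\times[I])$. They therefore have equal coefficients in $[K_f]$. It remains to check hypothesis (a) or (b) of Lemma 4.

By (R1) and Lemma 5(i),
$$B^{d-2}_d\times\{(0,0,\rho)\}\subset B^{d-2}_{n-1}\subset\partial B^d_{n-1}.$$
Also $\partial B^d_{n-1}\times I\subset T$. So, identifying $F$ with $C_d$, the graph $\Gamma$ contains all edges of $B^{d-2}_d$.

- For $d\ge5$, these are all edges of $C_d$, by Lemma 5(iii). So (a) holds.
- For $d=4$, the complex $B^2_4$ is a quadrangulated disc with 16 vertices, bounded by the 4-cycle $\partial(B^0_2\times I\times I)$. By Euler's formula it has 28 edges. Since $28>3\cdot16/2$, some vertex has degree 4, and (a) holds.
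- For $d=3$, the complex $B^1_3$ is the path $000,100,110,010,011,111,101,001$. Its second, third and fourth edges have directions $2,1,3$. So (b) holds.

By Lemma 4, $K_f$ is not polytopal. ∎

This proves the existence part of Theorem 1 and the first lower bound in Theorem 2(a).

**Example.** Take $d=3$, $n=6$ and $f(\sigma)=\sigma$. Write `*` for a free coordinate, and `x` for a coordinate that independently takes both values 0 and 1. The 64 facets of this non-polytopal sphere are:

```
G × 0:    ***xx0  **x*x0  0***x0  *x*x*0  1**x*0  00***0
τG × 1:   ***xx1  **xx*1  0**x*1  *x**x1  1***x1  00***1
∂G × I:   *xx*x*  1*x*x*  01**x*  *xxx**  1*xx**  01*x**  00x***
```

## 5. Constructing polytopes

We use the projected deformed cubes of [JZ, SZ] in the following form. Let $k=n-d-1\ge1$. A *system* is a family of vectors $a_{i,t}\in\mathbb R^k$, with $1\le i\le n$ and $t\in\{0,1\}$.

- It is *triangular* if, for each $i\le k$, the vector $a_{i,t}$ lies in $\operatorname{span}(e_1,\dots,e_i)$ and its $i$-th coordinate has the sign of $2t-1$.
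- It is *generic* if any $k$ of its vectors with distinct first indices are linearly independent.

The *vectors of a face* of $C_n$ are the $a_{i,t}$ such that the face lies in $\{x_i=t\}$. Vectors *positively span* $\mathbb R^k$ if they span it and have a linear dependence with all coefficients positive. This property is preserved by small perturbations and by adding vectors.

**Lemma 7** (cf. [SZ, §2]). For a generic triangular system, the faces of $C_n$ whose vectors positively span $\mathbb R^k$ form a polytopal $d$-sphere.

*Proof.* For $x\in\mathbb R^n$, put $\bar x=(x_1,\dots,x_k)$. Consider the inequalities
$$\langle a_{i,t},\bar x\rangle\le b_i\quad(i\le k),\qquad \langle a_{i,t},\bar x\rangle+(2t-1)x_i\le b_i\quad(i>k).$$
The $i$-th pair confines $x_i$ to an interval whose ends are affine in $x_1,\dots,x_{i-1}$. For $0<b_1\ll\dots\ll b_n$ these intervals always have positive length, so the solution set is a combinatorial $n$-cube. Let $P$ be its projection to the last $d+1$ coordinates.

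The preimages of the nonempty proper faces of $P$ are the proper faces of the cube exposed by a functional not involving $\bar x$. These are exactly the proper faces whose vectors have a strictly positive dependence. By genericity, those vectors also span $\mathbb R^k$, so the projection is injective on each such face. Thus these faces form a subcomplex isomorphic to $\partial P$. ∎

### 5.1. Completion of the proof of Theorem 1

For $d\le2$ every cubical sphere is polytopal, by Steinitz's theorem when $d=2$.

Let $d\ge3$, and let $K\subset C_n$ be a $d$-sphere with $n\le d+2$. Then $n\ge d+1$, and if $n=d+1$ then $K=\partial C_n$. Suppose $n=d+2$. The polytopes that arise in this case are known; see [JZ, §4].

Since $H_d(\partial C_n;\mathbb Z/2)=0$, the sphere $K$ is the mod 2 boundary of a set $\mathcal A$ of facets of $C_n$. So $K$ consists of the faces that lie both in a facet in $\mathcal A$ and in a facet not in $\mathcal A$.

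If $\mathcal A$ were a union of $j$ pairs of opposite facets, we would have $K\cong\partial C_j\times\partial C_{n-j}$, which is not a sphere. After a symmetry of the cube, we may therefore assume that $\{x_1=1\}\in\mathcal A$ and $\{x_1=0\}\notin\mathcal A$.

Put $a_{i,t}=1$ if $\{x_i=t\}\in\mathcal A$, and $a_{i,t}=-1$ otherwise. This is a generic triangular system with $k=1$, and its sphere is $K$. By Lemma 7, $K$ is polytopal. ∎

### 5.2. Proof of Theorem 3

Here $d=2r+2$ and $k=n-2r-3$. Let $n$ be large. We encode about $n/3$ arbitrary Boolean threshold functions in the facets of one polytope.

**Step 1: a degenerate Gale diagram.** Let $J=\{3,\dots,k+2\}$. Let $L\subset\mathbb R^{\{2,\dots,n\}}$ be spanned by the polynomial functions of degree at most $2r$ and the indicator function $\mathbf 1_J$. Then $\dim L=2r+2$. Let $g_2,\dots,g_n$ be the images of the unit vectors in the $k$-dimensional quotient by $L$. Their linear dependences are exactly the elements of $L$.

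An element of $L$ that vanishes at the $2r+1$ points $k+3,\dots,n$ is a multiple of $\mathbf 1_J$. So $g_2,\dots,g_{k+1}$ is a basis, and we choose coordinates such that
$$g_{i+1}=e_i\quad(1\le i\le k).$$
We also have $\sum_{l\in J}g_l=0$.

For every $S\subset\{2,\dots,n\}$ with $|S|\le r$,
$$\text{the vectors } g_l \text{ with } l\notin S\text{ positively span }\mathbb R^k.\tag{3}$$
Indeed, $l\mapsto\prod_{s\in S}(l-s)^2$ gives a positive dependence among them. Lagrange interpolation on $S$ expresses each omitted vector in terms of them.

**Step 2: perturbation.** Let $q=\lfloor(k-1)/3\rfloor$ and $X=\{\xi\in\{0,1\}^q:\xi_1=1\}$. Choose $c_1,\dots,c_q\in\mathbb R^q$ with $\langle c_j,\xi\rangle\ne0$ for all $j$ and all $\xi\in X$.

For small $\eta>0$, put $a_{1,t}=0$ and $a_{l,t}=g_l$ for $l\ge2$, with the following exceptions for $1\le i,j\le q$:
$$a_{2+i,\,1}=g_{2+i}+\eta g_2,\qquad a_{2+q+i,\,1}=g_{2+q+i}-\eta g_2,$$
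$$a_{2+2q+j,\,1}=g_{2+2q+j}-\eta\sum_{i=1}^q c_{ji}\,g_{2+i}.$$
By (3), for small $\eta$ the vectors of every face of dimension at most $r$ positively span $\mathbb R^k$.

For $1\le j\le q$ and $\xi\in X$, let $F_{j,\xi}$ be the $d$-face obtained by fixing the coordinates $2,\dots,k+2$ as follows. Set $x_{2+i}=x_{2+q+i}=\xi_i$ for all $i$, set $x_{2+2q+j}=1$, and set the remaining ones to 0.

The $k+1$ vectors of this face have rank $k$, and one of them is $g_2$. Put $\lambda_{2+i}=1+\eta c_{ji}$ for $1\le i\le q$, and $\lambda_l=1$ for all other $l\in J$. These numbers are positive for small $\eta$, and direct substitution gives
$$\sum_{l\in J}\lambda_l\,a_{l,x_l}-\eta^2\langle c_j,\xi\rangle\,g_2=0 .$$
This is the unique dependence up to scale, and none of its coefficients is zero. Therefore
$$\text{the vectors of }F_{j,\xi}\text{ positively span }\mathbb R^k\iff\langle c_j,\xi\rangle<0.\tag{4}$$
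Moreover, (4) remains true after any sufficiently small perturbation of the system.

**Step 3: counting.** We have $a_{i,t}\in\operatorname{span}(e_1,\dots,e_{i-1})$ for $i\le k$, so our system is a limit of triangular systems.

Generic systems are dense among triangular ones. To see this, note that indices $i_1<\dots<i_k$ satisfy $i_l\ge l$. The corresponding determinant is therefore a nonzero polynomial in the entries allowed to be nonzero.

Apply Lemma 7 to a sufficiently close generic triangular system. We get a polytopal neighborly sphere. By (4), it determines the $q$ functions $\xi\mapsto\operatorname{sign}\langle c_j,\xi\rangle$ on $X$.

These are arbitrary threshold functions of $q-1$ Boolean variables. There are at least $2^{m(m-1)/2}$ threshold functions of $m$ variables [YI]. Hence
$$\log p(d,n)\ge\tfrac12q(q-1)(q-2)-\log(2^n n!)=(1/54-o(1))\,n^3 .$$
The matching upper bound is Theorem 2(b), proved in Section 7. ∎

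## 6. More spheres in dimensions 3 and 4

This construction was suggested by Ziegler's projected products of polygons [Z].

A *frame* in $C_m$ is a pair $(D_0,D_1)$ of subcomplexes that are 2-discs and meet exactly in their common boundary $\gamma$, where $\gamma$ is a Hamiltonian cycle of $C_m$. A *filling* of the frame is a subcomplex $W\subset C_m$ that is a 3-ball, contains all edges of $C_m$, and has boundary $D_0\cup D_1$. Let $b(m)$ be the largest number of fillings of a single frame.

Apply Lemma 5 with $d=3$. For $m\ge3$, the ball $B^3_m$ fills the frame formed by $B^2_m$ and the complementary disc in $\partial B^3_m$. The cycle $\partial B^2_m$ is Hamiltonian because it contains $B^1_m$. So $b(m)\ge1$ for $m\ge3$. The balls $G$ and $\tau G$ show that $b(5)\ge2$.

**Lemma 8.** For $m,m'\ge3$ we have $b(m+m')\ge b(m)^{2^{m'}}\,b(m')^{2^m}$.

*Proof.* Take optimal frames $(D_0,D_1)$ in $C_m$ and $(D_0',D_1')$ in $C_{m'}$, with cycles $\gamma$ and $\gamma'$. Split the edges of $\gamma$ alternately into perfect matchings $E_0,E_1$, and those of $\gamma'$ into $E_0',E_1'$.

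For each vertex $v'$ of $C_{m'}$, choose a filling $W_{v'}$ of the first frame. For each vertex $v$ of $C_m$, choose a filling $W'_v$ of the second. Put
$$U=\bigcup_{v'}(W_{v'}\times v')\cup(D_0\times E_0')\cup(D_1\times E_1'),$$
$$U'=\bigcup_{v}(v\times W'_v)\cup(E_0\times D_0')\cup(E_1\times D_1').$$
Then $U\cap U'=\gamma\times\gamma'$, and $U\cup U'$ contains every edge of $C_{m+m'}$.

*The union is a 3-sphere.* By (P2), to determine the topology we may assume that all $W_{v'}$ equal one ball $W$. Cut $W$ along a PL disc $\Delta$ with boundary $\gamma$ into balls $H_0,H_1$ with $\partial H_i=\Delta\cup D_i$. The disc $\Delta$ need not be a subcomplex.

For $e\in E_i'$, the set $(D_i\times e)\cup(H_i\times\partial e)$ is a ball by (P3), with the same boundary as $\Delta\times e$. Applying (P2) to each of these balls gives a PL homeomorphism $U\cong\Delta\times\gamma'$ fixing $\gamma\times\gamma'$. Likewise $U'\cong\gamma\times\Delta'$ for a disc $\Delta'$ bounded by $\gamma'$. Hence $U\cup U'\cong\partial(\Delta\times\Delta')$.

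*Removing a fixed ball.* Fix an edge $\epsilon=yz$ in $E_0$, and put
$$R=(D_0\times E_0')\cup(\epsilon\times D_0').$$
The balls $D_0\times e$, for $e\in E_0'$, are pairwise disjoint. Each meets the ball $\epsilon\times D_0'$ in the square $\epsilon\times e$, which lies in both boundaries. By (P3), $R$ is a 3-ball.

The discs $D_0$ and $D_0'$ have no interior vertices, so every edge of $R$ lies in $\partial R$. By (P1),
$$W''=\overline{(U\cup U')\setminus R}$$
is a 3-ball with boundary $\partial R$ that contains all edges of $C_{m+m'}$.

Let $\pi$ be the path from $y$ to $z$ obtained by deleting $\epsilon$ from $\gamma$. Then
$$(\pi\times\{0,1\}^{m'})\cup(y\times E_0')\cup(z\times E_1')$$
is a Hamiltonian cycle contained in $R$, and hence in $\partial R$. It splits $\partial R$ into two discs. These form a frame that does not depend on the chosen fillings, and $W''$ fills it.

Finally, $W''$ determines all the chosen fillings. They are given by its 3-faces inside the subcubes $C_m\times v'$ and $v\times C_{m'}$. ∎

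Thus $2^{-m}\log b(m)$ is superadditive, and so
$$\log b(m)\ge2^{m-5}\lfloor(m-3)/5\rfloor .$$
For any filling $W$, the complexes $\partial(W\times I)\subset C_{m+1}$ and $\partial(W\times I^2)\subset C_{m+2}$ are spheres of dimensions 3 and 4. Both contain all edges of the ambient cube, because all vertices of $W$ lie in $\partial W$. Both determine $W$. Dividing by $2^n n!$, we obtain $\log s(d,n)=\Omega(2^n n)$ for $d=3,4$.

## 7. Upper bounds

**Spheres.** By the cubical Dehn–Sommerville equations [Ad], a neighborly cubical $d$-sphere has at most $M=C\,2^n n^r$ facets, where $C=C(d)$; see [Sh, (2.4)]. These facets are chosen from at most $2^n n^d$ faces of $C_n$. So for large $n$,
$$s(d,n)\le(\mathrm e\,2^n n^d/M)^M=2^{O(2^n n^r\log n)}.$$
This completes the proof of Theorem 2(a).

For polytopes we count sign patterns, following Goodman and Pollack [GP]. We use Warren's bound in this form [Mat, Theorem 6.2.1]: if $M\ge\ell\ge2$, then $M$ real polynomials of degree at most $\delta$ in $\ell$ variables attain at most $(50\delta M/\ell)^\ell$ sign vectors in $\{-,0,+\}^M$.

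**Polytopes with $d=3,4$.** Let $P$ realize $K\subset C_n$. The tangent cone of $P$ at $\varphi(v)$ is generated by $u_1(v),\dots,u_n(v)$. So the $d$-face of $C_n$ at $v$ with direction set $S$ belongs to $K$ exactly when the determinants
$$\det\big((u_i(v))_{i\in S},\,u_j(v)\big),\qquad j\notin S,$$
all have the same nonzero sign.

Thus $K$ is determined by the signs of $2^n\binom n{d+1}$ polynomials of degree $d+1$ in the $(d+1)2^n$ vertex coordinates. Warren's bound gives $\log p(d,n)=O(2^n\log n)$.

**Polytopes with $d\ge5$.** Now every square of $C_n$ is a 2-face of $P$. We show that $O(n^2)$ parameters determine $P$. The idea is the usual propagation rule for nets of planar quadrilaterals [BS].

Suppose $v$ has at least three coordinates equal to 1, and let $a,b,c$ be the first three. For $\{i,j\}\subset\{a,b,c\}$, let $\Pi_{ij}$ be the plane through
$$\varphi(v-e_i),\qquad\varphi(v-e_j),\qquad\varphi(v-e_i-e_j).$$
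It is the affine hull of a 2-face at $v$, and it meets $P$ only in that face. The planes $\Pi_{ab}$ and $\Pi_{bc}$ are distinct, so they meet in the line of the edge at $v$ in direction $b$. This line is not contained in $\Pi_{ac}$. Hence $\varphi(v)$ is the unique common point of the three planes.

It is therefore the unique minimizer of the sum of the squared distances to these planes. Solving the resulting nonsingular linear system by Cramer's rule expresses $\varphi(v)$ as a rational function of six vertex positions with fewer ones. This rational function depends only on $d$. Its denominator can be taken to be a product of the Gram determinants of the planes and the cleared determinant of the system, so it does not vanish at any configuration under consideration.

Let $\theta$ be the list of coordinates of all $\varphi(v)$ such that $v$ has at most two ones. It has $O(n^2)$ entries. By induction on the number of ones,
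$$\varphi(v)=A_v(\theta)/Q_v(\theta),\qquad Q_v(\theta)\ne0 .$$
Here $Q_v$ and the entries of $A_v$ are polynomials that do not depend on $P$. Each inductive step multiplies the degree by at most a constant, so the degrees are $2^{O(n)}$.

Consider the signs of all $Q_v$ and of all determinants formed from $d+2$ of the vectors $(Q_v,A_v)$. These signs determine the order type of the vertices, and hence $K$. There are $2^{O(n)}$ such polynomials, of degree $2^{O(n)}$, in $O(n^2)$ variables. Warren's bound gives $\log p(d,n)=O(n^3)$.

This proves Theorem 2(b). The last assertion of Theorem 2 follows by comparing (a) and (b). ∎

## 8. What remains open

The order of $\log p(d,n)$ is not determined here for odd $d$ or for $d=4$. For $d\ge5$, our bounds on $\log s(d,n)$ differ by a factor $O(n^r\log n)$.

For $d=3$, the spheres have $\Theta(2^n n)$ facets. Any improvement in the order of our lower bound on $\log s(3,n)$ would give, by barycentric subdivision, more than exponentially many triangulated 3-spheres in terms of their number of tetrahedra. Whether so many exist is a long-standing open problem; see [DP].
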